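# Counting with Cancellation: Approximation Schemes for Quantitative Logics over Semirings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the two-step semantics of Achilleos and Chalki from sets of strings to linear combinations of strings over a semiring $S$. A formula then counts the strings with non-zero coefficient, and contributions may cancel. The resulting logic captures a class $\mathsf{Span}_S\mathsf L$, which is $\mathsf{SpanL}$ when $S$ is Boolean. We prove that every function in $\mathsf{Span}_S\mathsf L$ has a fully polynomial-time randomized approximation scheme whenever $S$ is commutative or finite. No computability assumption on $S$ is needed. The statement fails for a finitely generated non-commutative ring, unless $\mathsf{NP}=\mathsf{RP}$.

The proof rests on a theorem about multilinear grammars: a single small weighted sample estimates, for all subgroups of $\mathbb Z^d$ at once, the number of derivations whose value lies outside the subgroup. Over $\mathbb Q$ and $\mathbb F_p$, the recent approximation scheme for common bases of two matroids lets us extend this theorem to nested determinants. We obtain an approximable logic with subtraction that expresses both #NFA and the permanent.

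## 1 Introduction

This paper asks how far a quantitative logic can be extended while all of its formulae remain approximable. We work with a semantics in two steps. The first step maps a formula to a linear combination of strings, and the second counts the strings that survive in it.

Exact counting is hard for most natural problems [Val79], so one looks for a fully polynomial-time randomized approximation scheme (fpras). Descriptive complexity aims to obtain such schemes from the syntax of a problem's definition. Arenas, Muñoz and Riveros [AMR20] asked for larger syntactic classes with this property.

A central approximable class is $\mathsf{SpanL}$ [AJ93], whose functions count the distinct outputs of a non-deterministic log-space transducer. Its approximability follows from the fpras for #NFA [ACJR21a]. Achilleos and Chalki [AC23] captured $\mathsf{SpanL}$ by a logic whose formulae denote sets of strings. They suggested replacing sets by other structures with a sum and a product, and they asked for an fpras that works directly on the logic.

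In $\mathsf{SpanL}$, an output counts as soon as one run produces it. The known algorithms depend on this: they use the fact that a union is at least as large as each of its parts. That fact is lost if we count the outputs produced by an odd number of runs, or the words on which two automata have different numbers of runs. A sum of large terms may then have exponentially smaller support than any of the terms. We show that such problems are approximable nonetheless.

**Our contribution.** In Sections 3 and 4, we define a logic for each semiring $S$ and prove that it captures the class $\mathsf{Span}_S\mathsf L$ (Theorem 8). Our main result is Theorem 19:

> If $S$ is any commutative semiring or any finite semiring, then every function in $\mathsf{Span}_S\mathsf L$ has an fpras.

The Boolean case is the theorem of [ACJR21a], which receives a short new proof. The same method gives an fpras for the number of monomials of a non-commutative algebraic branching program, and for the support of a weighted tree automaton (Corollary 20). Some hypothesis on $S$ is necessary (Proposition 21).

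The algorithm is developed in Section 5. It maintains a weighted sample of partial outputs that is accurate for every subgroup of $\mathbb Z^d$ simultaneously (Theorem 15). In Section 6, we show that the zero test of any semiring is a subgroup test. Hilbert's basis theorem then makes the test efficient for every commutative semiring.

Theorem 15 also allows determinant gates of unbounded arity, nested arbitrarily with bilinear gates. Section 7 uses them to add a determinant operator to the logic (Theorem 23). Only the results on determinants depend on the matroid algorithm of [OAI26]. We do not settle cancellation under unrestricted context-free recursion; see Section 8.

**Related work.** Approximation schemes are known for tree automata [ACJR21b] and for context-free grammars and DNNF circuits [MdC26]. None of these models allows cancellation. With cancellation, schemes were known for the non-zeros of sparse polynomials over $\mathbb F_2$ [KL93] and over a fixed finite field [GK91]. The use of semirings in logic goes back to weighted logics [DG07]. Kirsten [Kir11] proved that supports over zero-sum-free commutative semirings are regular. Over $\mathbb Z$ they need not be.

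The closest earlier work is by Bhattacharyya, Cormode, Fu and Meel [BCFM26]. They approximate total variation distance by passing a small weighted sample up through bilinear gates and compressing it with $\ell_1$ Lewis weights. We borrow this bottom-up scheme, including the argument of Lemma 11. Their samples preserve sums of absolute values of real linear forms, whereas ours preserve numbers of non-zeros in every characteristic at once.

Our compression of explicit lists (Lemma 12) adapts known sparsification arguments for cuts [FHHP11], codes [KPS24, KPS25], matroids [Qua24], and set systems with short chains [BG25]. The new ingredients are the reduction from arbitrary semirings to subgroups, and the compression of the exponentially large input of a determinant gate (Lemma 14).

Counting common bases of two matroids has an fpras [OAI26, CL26], which generalizes the scheme for the permanent [JSV04]. Chen and Liu [CL26] also treat weighted and reliability versions. We use this result for a single determinant whose rows come from explicit lists.

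## 2 Preliminaries

### 2.1 Semirings and transducers

A *semiring* $(S,+,\cdot,0,1)$ has a commutative monoid $(S,+,0)$ and a monoid $(S,\cdot,1)$. Multiplication distributes over addition, and $0$ is absorbing. The semiring is *commutative* if its multiplication is.

For a finite alphabet $A$, let $S\langle A\rangle$ be the semiring of maps $P:A^*\to S$ with finite support. Addition is pointwise, and $(PQ)(w)=\sum_{w=w'w''}P(w')Q(w'')$. We call $P(w)$ the *coefficient* of $w$.

An *$S$-transducer* $T$ is a non-deterministic log-space Turing machine with a write-only binary output tape. Each transition prints at most one bit and carries a label from $S$. Every run halts within polynomially many steps, and accepting configurations have no successors. The *weight* of a run is the product of its labels, in order. We write $T_x(w)$ for the sum of the weights of the accepting runs on input $x$ that output $w$.

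### 2.2 Classes of counting problems

**Definition 1.** Let $\mathit{span}_T(x)=|\{w : T_x(w)\neq0\}|$. The class $\mathsf{Span}_S\mathsf L$ consists of the functions $\mathit{span}_T$, where $T$ is an $S$-transducer.

An *fpras* for $f$ takes $x$ and $\epsilon\in(0,1)$ and runs in time polynomial in $|x|$ and $1/\epsilon$. With probability at least $3/4$, it returns a value between $(1-\epsilon)f(x)$ and $(1+\epsilon)f(x)$. Taking medians reduces the failure probability.

**Remark 2.** For the Boolean semiring and for $\mathbb N$, Definition 1 gives $\mathsf{SpanL}$. Hence $\mathsf{SpanL}\subseteq\mathsf{Span}_{\mathbb Z}\mathsf L$.

Transducers without output show that $\mathsf{Span}_{\mathbb Z}\mathsf L$ contains the characteristic function of the complement of every language in $\mathsf{C_=L}$. Decision versions of $\mathsf{SpanL}$ functions lie in $\mathsf{NL}$, so the inclusion is strict unless $\mathsf{C_=L}=\mathsf{NL}$. Likewise, $\mathsf{Span}_{\mathbb Z_2}\mathsf L\not\subseteq\mathsf{SpanL}$ unless $\oplus\mathsf L\subseteq\mathsf{NL}$.

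### 2.3 Results that we use

Membership in a subgroup of $\mathbb Z^d$ given by generators is decidable in polynomial time [KB79].

We use the following form of the Chernoff bound. Let $Y$ be a sum of independent random variables with values in $[0,m/K]$, and suppose $\mathbb E Y\le m$. Then, for $0<\theta\le1$,

$$\Pr\big[\,|Y-\mathbb EY|>\theta m\,\big]\le 2e^{-\theta^2K/3}.\tag{1}$$

**Theorem 3** ([OAI26]; see also [CL26]). There is an fpras for the number of common bases of two matroids of equal rank on $\{1,\dots,n\}$, given by independence oracles. The numbers of oracle calls and of other bit operations are polynomial.

### 2.4 Logics

Structures are finite and ordered, have at least two elements, and carry the predicate BIT, as in [Imm99]. We write $A$ for the universe of a structure $\mathcal A$. A logic *captures* a class if its sentences define exactly the functions of the class on encodings of such structures.

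## 3 The quantitative logic $\mathtt{R\Sigma}_S$

### 3.1 The syntax of $\mathtt{R\Sigma}_S$

The formulae $\gamma$ of $\mathtt{R\Sigma}_S$ are given by the following grammar:

$$
\begin{aligned}
\alpha&::= x\mid s\mid\varphi\mid\alpha+\alpha\mid\alpha\cdot\alpha\mid\Sigma y.\alpha\\
\beta&::=\alpha\mid f(\vec y)\mid\beta+\beta\mid\alpha\cdot\beta\mid\Sigma y.\beta\\
\gamma&::=\alpha\mid[\mathrm{rec}^c_f\,\beta](\vec x)\mid\alpha\cdot\gamma\mid\Sigma y.\gamma .
\end{aligned}
$$

Here $x,y$ are first-order variables, $s\in S$, $c\in\mathbb N$, and $\varphi$ is a first-order formula. The function symbol $f$ has arity $|\vec x|$, and the free variables of $\beta$ are among $\vec x$.

### 3.2 The semantics of $\mathtt{R\Sigma}_S$

Fix $\mathcal A$, an assignment $v$, and an interpretation $F:A^{|\vec x|}\to S\langle A\rangle$ of $f$. The intermediate semantics $\mathrm{Expl}[\cdot]$ takes values in $S\langle A\rangle$.

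- $\mathrm{Expl}[x]$ is the one-letter string $v(x)$, with coefficient $1$.
- $\mathrm{Expl}[s]$ is the empty string, with coefficient $s$.
- $\mathrm{Expl}[\varphi]$ is $1$ if $\mathcal A,v\models\varphi$, and $0$ otherwise.
- $\mathrm{Expl}[f(\vec y)]=F(v(\vec y))$.
- The connectives $+$ and $\cdot$ are the operations of $S\langle A\rangle$, and $\Sigma y$ sums over all values of $y$.

Evaluating $\beta$ at every value of $\vec x$ maps $F$ to a new interpretation $T_\beta(F)$. We define

$$\mathrm{Expl}\big[[\mathrm{rec}^c_f\,\beta](\vec x)\big]=T_\beta^{\,|A|^c}(0)\,(v(\vec x)).$$

The concrete semantics $[\![\gamma]\!]$ is the number of strings with non-zero coefficient in $\mathrm{Expl}[\gamma]$.

We abbreviate by $\mathbf 0$ and $\mathbf 1$ the formulae $\Sigma z.\varphi(z)\cdot z$ in which $\varphi$ defines the first and the second element, respectively.

**Example 4.** Let $\mathcal A$ encode the disjoint union of two NFAs. It has transitions $E_0,E_1$ and initial states $I$, and the two automata have final states $F^+$ and $F^-$. Over $\m\mathbb Z$, put

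$$\beta=F^+(x)+(-1)\cdot F^-(x)+\Sigma y.\big(E_0(x,y)\cdot\mathbf 0+E_1(x,y)\cdot\mathbf 1\big)\cdot f(y).$$

Then $\Sigma x.I(x)\cdot[\mathrm{rec}^1_f\beta](x)$ counts the words of length below $|A|$ on which the automata have different numbers of accepting runs. When $F^-$ is empty, it counts the accepted words of the first automaton.

### 3.3 Discussion of the definitions

Least fixed points need not exist over a ring, so we iterate polynomially many times. In the Boolean case, this corresponds to the clocked recursion of [AC23].

**Remark 5.** Cancellation cannot be removed by building a small NFA for the support. Consider the $\mathbb Z_2$-transducer that guesses $i\le n$, prints any $x,y\in\{0,1\}^n$, and accepts if $x_i=y_i=1$. Its support consists of the strings $xy$ with odd inner product. Every NFA for this set has $2^{\Omega(n)}$ states, by the non-deterministic communication bound for inner product [KN97].

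## 4 $\mathtt{R\Sigma}_S$ captures $\mathsf{Span}_S\mathsf L$

The two translations follow those in [AC23]. They must now preserve coefficients as well as outputs.

**Proposition 6.** Every function in $\mathsf{Span}_S\mathsf L$ is defined by a sentence of $\mathtt{R\Sigma}_S$.

*Proof.* Encode the configurations of the transducer by tuples over $A$. There are first-order formulae $\mathsf{init}(\vec x)$ and $\mathsf{acc}(\vec x)$ for the initial and accepting configurations, and $\mathsf{step}_t(\vec x,\vec y)$ for each transition $t$ [Imm99]. Let $s_t$ be the label of $t$. Let $o_t$ be $\mathbf 0$ or $\mathbf 1$ if $t$ prints that bit, and $\top$ if it prints nothing. Put

$$\beta=\mathsf{acc}(\vec x)+\sum_t\Sigma\vec y.\ \mathsf{step}_t(\vec x,\vec y)\cdot s_t\cdot o_t\cdot f(\vec y).$$

By induction on $j$, the coefficient of $w$ in $T_\beta^{\,j}(0)(\vec a)$ is the total weight of the accepting runs from $\vec a$ that print $w$ and take fewer than $j$ steps. Choose $c$ so that $|A|^c$ exceeds the running time. The required sentence is $\Sigma\vec x.\,\mathsf{init}(\vec x)\cdot[\mathrm{rec}^c_f\beta](\vec x)$. ∎

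**Proposition 7.** For every formula $\gamma$, there is an $S$-transducer $T$ such that $T_{(\mathcal A,v)}(\mathrm{enc}(w))=\mathrm{Expl}[\gamma](w)$ for all $w\in A^*$, and all other outputs have coefficient $0$. Here $\mathrm{enc}$ uses $\lceil\log_2|A|\rceil$ bits per letter.

*Proof.* The transducer traverses the formula and stores the values of its variables.

- At $x$, it prints the code of $v(x)$.
- At $s$, it takes a transition labelled $s$. All other transitions are labelled $1$.
- At $\varphi$, it evaluates $\varphi$ deterministically and rejects if $\varphi$ is false.
- At $+$ or $\Sigma y$, it creates exactly one branch for each summand.
- At a product, it processes the left factor and then the right factor.
- At $\mathrm{rec}^c_f\beta$, it sets a counter to $|A|^c-1$ and enters $\beta$.
- At $f(\vec y)$, it rejects if the counter is $0$. Otherwise, it decrements the counter, assigns the values of $\vec y$ to $\vec x$, and re-enters $\beta$.

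It accepts when the traversal ends. Every call to $f$ is a tail call, so logarithmic space and polynomial time suffice. The identity of coefficients follows from distributivity, by induction on the counter and then on the formula. ∎

**Theorem 8.** For every semiring $S$, the logic $\mathtt{R\Sigma}_S$ captures $\mathsf{Span}_S\mathsf L$.

*Proof.* Combine Propositions 6 and 7. ∎

## 5 Approximate counting for multilinear grammars

### 5.1 Grammars and sketches

**Definition 9.** A *multilinear grammar* has a linearly ordered finite set of non-terminals $X$, each with a dimension $d(X)$. A *rule* has the form $X\to(Y_1,\dots,Y_r)$, where every $Y_i$ precedes $X$. It carries a multilinear map

$$\Phi:\mathbb Z^{d(Y_1)}\times\dots\times\mathbb Z^{d(Y_r)}\to\mathbb Z^{d(X)}.$$

There are two kinds of rules.

1. An *explicit* rule has $r\le2$, and $\Phi$ is given by its integer coefficients. For $r=0$, it is a constant vector.
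2. A *determinantal* rule has any arity $r\ge1$, with $d(X)=d(Y_i)=r+1$. Its map is the vector of cofactors, defined by $\langle u,\Phi(v_1,\dots,v_r)\rangle=\det(v_1,\dots,v_r,u)$.

A *derivation* $\tau$ of $X$ consists of a rule for $X$ and derivations $\tau_1,\dots,\tau_r$ of $Y_1,\dots,Y_r$. Its *value* is $\mathrm{val}(\tau)=\Phi(\mathrm{val}(\tau_1),\dots,\mathrm{val}(\tau_r))$.

We discard non-terminals that have no derivation. Let $\|X\|$ be the largest number of nodes in a derivation of $X$. The input includes the dimensions and $N=\max_X\|X\|$ in unary, and $\sigma$ denotes its length.

A derivation is determined by its rules in preorder, so each non-terminal has at most $2^{\sigma^2}$ derivations. At each node, the sup-norm of the value is at most $\max\{\sigma^22^\sigma,\sigma!\}$ times the product of the sup-norms at the children. Hence all values have sup-norm at most $2^B$, where $B$ is polynomial in $\sigma$.

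Let $D$ be a finite set with a map $\mathrm{val}:D\to\mathbb Z^d$, and let $\mu$ be a measure on $D$. For a subgroup $\Lambda\le\mathbb Z^d$, put

$$\mu[\Lambda]=\mu\{\tau:\mathrm{val}(\tau)\notin\Lambda\}.$$

We use two families of *tests*. The first consists of all subgroups. The second depends on a field $\mathbb F$, which is $\mathbb Q$ or a prime field $\mathbb F_p$. It consists of the *$\mathbb F$-tests*

$$\Lambda_u=\{v\in\mathbb Z^d:\langle u,v\rangle=0\text{ in }\mathbb F\},\qquad u\in\mathbb F^d .$$

We abbreviate $\mu[\Lambda_u]$ to $\mu[u]$. Both families are closed under preimages by integer linear maps.

A measure $\nu$ on $D$ is a *$\xi$-sketch* of $\mu$ for a family of tests if every $\Lambda$ in the family satisfies

$$e^{-\xi}\mu[\Lambda]\le\nu[\Lambda]\le e^{\xi}\mu[\Lambda].$$

**Lemma 10.** Put $\ell=d(1+B+\lceil\log_2d\rceil)$. Suppose that $v_1,\dots,v_k\in\mathbb Z^d$ have sup-norm at most $2^B$, and that no $v_i$ lies in the subgroup generated by its predecessors. Then $k\le\ell$.

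Consequently, if the values on $D$ obey this norm bound, there are at most $(|D|+1)^\ell$ sets of the form $\{\tau:\mathrm{val}(\tau)\in\Lambda\}$.

*Proof.* Add the vectors one at a time, and follow the covolume of the generated lattice within its linear span. The covolume starts at $1$. It never falls below $1$, because its square is a positive integer Gram determinant.

At most $d$ steps increase the rank, and each of them multiplies the covolume by at most $d2^B$. Every other step divides the covolume by an index, which is at least $2$. There are therefore at most $d(B+\log_2d)$ other steps.

For the consequence, greedily select elements with values in $\Lambda$, each value outside the subgroup generated by the previous ones. The process stops after at most $\ell$ selections. The selected values then generate a subgroup that defines the same subset of $D$ as $\Lambda$. ∎

**Lemma 11.** Fix either family of tests. Let $\nu_i$ be a $\xi_i$-sketch of $\mu_i$ on $D_i$, for $1\le i\le r$. Define values on $D_1\times\dots\times D_r$ through a multilinear map. Then $\nu_1\otimes\dots\otimes\nu_r$ is a $(\sum_i\xi_i)$-sketch of $\mu_1\otimes\dots\otimes\mu_r$.

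*Proof.* Replace $\mu_i$ by $\nu_i$ one factor at a time. When all other arguments are fixed, the map is linear in its $i$-th argument, so the preimage of a test is a test. Apply the guarantee for $\nu_i$ to this preimage, and sum over the other arguments. ∎

### 5.2 Compressing an explicit list

Throughout the rest of the section, $0<\xi,\delta<1$.

**Lemma 12.** Let $\mu$ be given as a list of $M$ elements, with positive rational weights and values of sup-norm at most $2^B$. In randomized time polynomial in the length of the list, $1/\xi$ and $1/\delta$, we can compute a measure $\nu$ such that, with probability at least $1-\delta$:

- $\nu$ is a $\xi$-sketch of $\mu$ for all subgroups, and
- the support of $\nu$ has size polynomial in $\ell$, $\log M$, $1/\xi$ and $1/\delta$.

*Proof.* Delete the elements of value $0$, and sort the others by non-increasing weight. Partition them into layers $L_1,L_2,\dots$ as follows. To form $L_j$, scan the remaining elements in order. Add an element if its value is outside the subgroup generated by the values already in $L_j$. By Lemma 10, $1\le|L_j|\le\ell$.

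Suppose that $\tau\in L_j$ and $\mathrm{val}(\tau)\notin\Lambda$. For each $i<j$, the $i$-th scan skipped $\tau$. Thus $\mathrm{val}(\tau)$ is generated by the values of elements of $L_i$ that weigh at least $\mu(\tau)$. One of these values is outside $\Lambda$. Counting $\tau$ itself as well, we obtain

$$\mu[\Lambda]\ge j\,\mu(\tau).\tag{2}$$

Put $K=\lceil12\xi^{-2}(\ell\ln(M+1)+\ln(4/\delta))\rceil$. Let $p_j$ be the least number of the form $2^{-k}$, $k\in\mathbb N$, that is at least $\min\{1,K/j\}$. Keep each $\tau\in L_j$ independently with probability $p_j$, and give it weight $\nu(\tau)=\mu(\tau)/p_j$.

For fixed $\Lambda$, we have $\mathbb E\,\nu[\Lambda]=\mu[\Lambda]$. By (2), every term of $\nu[\Lambda]$ with $p_j<1$ is at most $\mu[\Lambda]/K$. The other terms are deterministic. Apply (1) with $\theta=\xi/2$, and take a union bound over the sets counted in Lemma 10. This shows that $\nu$ is a $\xi$-sketch, except with probability $\delta/2$.

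The expected support size is at most

$$\sum_{j\le M}\frac{2\ell K}{j}\le2\ell K(1+\ln M).$$

By Markov's inequality, the size exceeds $2/\delta$ times this bound with probability at most $\delta/2$. ∎

### 5.3 Compressing the output of a determinant

A determinantal rule has unbounded arity, so the product of the sketches of its children is too large to list. We first show how to count and sample for one test. We then assemble a sketch for all $\mathbb F$-tests.

**Lemma 13.** Given $n$ lists of vectors in $\mathbb F^n$ with positive rational weights, call a choice of one entry from each list *good* if the chosen vectors form a basis. The weight of a choice is the product of the weights of its entries.

There is an fpras for the total weight $Z$ of the good choices. If $Z>0$, we can also sample good choices in proportion to their weights, within total variation distance $\zeta$, in time polynomial in the input length and $1/\zeta$.

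*Proof.* Scale the weights to integers. We remove them with the usual path gadget (cf. [Val79]).

For each entry $e$, of weight $\omega$, take a new acyclic multigraph with exactly $\omega$ paths from its source to its sink. It has nodes $z_0,\dots,z_{\lfloor\log_2\omega\rfloor}$, with two arcs from each $z_j$ to $z_{j-1}$ and with sink $z_0$. An additional source has an arc to $z_j$ whenever bit $j$ of $\omega$ is $1$.

For each node $z$ of these graphs, add a coordinate, with unit vector $\mathbf e_z$. In the original lists, replace each entry by the unit vector of its source. Add a new list for each node $z$, containing:

- the vector $\mathbf e_z$;
- one copy of $\mathbf e_{z'}$ for each arc $z\to z'$;
- the original vector of $e$, if $z$ is the sink for $e$.

A choice is now good exactly when it uses every new unit vector once and its remaining vectors form a basis of $\mathbb F^n$. Examine the graph for $e$ in topological order. If the original list does not choose its source, every node must choose its own unit vector. Otherwise, the choices trace one path to the sink, the sink chooses the original vector of $e$, and all nodes off the path choose their own unit vectors.

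There are therefore exactly $Z$ good choices. If the vectors do not span the whole space, then $Z=0$. Otherwise, the good choices are the common bases of a linear matroid and a partition matroid, and Theorem 3 applies.

Restricting a list to one entry gives another instance of the same problem. We can thus sample one list at a time, with probabilities proportional to the estimated totals [JVV86]. Relative errors $O(\zeta/n)$ and total failure probability $O(\zeta)$ give the required distance. ∎

**Lemma 14.** Let $\mu$ be a measure on a finite set $D$, with values in $\mathbb Z^d$ computable in polynomial time. Suppose that, given $u\in\mathbb F^d$, we have:

- an fpras for $\mu[u]$, and
- when $\mu[u]>0$, an approximate sampler as in Lemma 13 for the distribution $\mu_u$ obtained by conditioning $\mu$ on $\langle u,\mathrm{val}(\tau)\rangle\ne0$.

Then, with probability at least $1-\delta$, we can compute a $\xi$-sketch of $\mu$ for the $\mathbb F$-tests. Its size and the number of calls are polynomial in $d$, $\log|D|$, $1/\xi$ and $1/\delta$, and the computation takes polynomial time.

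*Proof.* Write $u(\tau)$ for $\langle u,\mathrm{val}(\tau)\rangle\in\mathbb F$. We analyse an ideal execution in which the samples are exact and every estimate is correct within a factor $e^{\xi/2}\le2$. There are polynomially many calls, so the real execution can be coupled with an ideal one, except with probability $\delta/3$.

*Step 1: a chain of subspaces.* Start with $U_1=\mathbb F^d$. At stage $i$, compute a basis of $U_i$ and estimate $\mu[b]$ for each basis vector $b$. If no estimate is positive, stop and put $t=i-1$.

Otherwise, let $b_i$ be a basis vector with the largest estimate, and call that estimate $a_i$. Draw $\tau_i\sim\mu_{b_i}$ and put

$$U_{i+1}=\{u\in U_i:u(\tau_i)=0\}.$$

Then $U_i=\mathbb Fb_i\oplus U_{i+1}$, so $t\le d$. Also, $\mu[u]=0$ for all $u\in U_{t+1}$. Each $U_i$ is the annihilator of the values of $\tau_1,\dots,\tau_{i-1}$, so Gaussian elimination gives it a basis of polynomial bit length.

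If $u\in U_i$ is non-zero at $\tau$, then so is some basis vector of $U_i$. Hence

$$\mu[u]\le2da_i\le4d\,\mu[b_i]\qquad\text{for all }u\in U_i.\tag{3}$$

Put $\eta=\delta/(3d^2)$, and call $u\in U_i$ *light* if $\mu[u]\le\eta\,\mu[b_i]$. The span of the light vectors has a basis of at most $d$ light vectors, which we may fix before drawing $\tau_i$. Each of them is non-zero at $\tau_i$ with probability at most $\eta$. So all light vectors lie in $U_{i+1}$, except with probability $d\eta$. Summing over the stages shows that, except with probability $\delta/3$,

$$\mu[u]>\eta\,\mu[b_i]\qquad\text{for all }i\le t\text{ and }u\in U_i\setminus U_{i+1}.\tag{4}$$

*Step 2: sampling along the chain.* Following Karp, Luby and Madras [KLM89], define the disjoint sets

$$D_j=\{\tau\in\operatorname{supp}\mu:\ b_j(\tau)\ne0\text{ and }b_k(\tau)=0\text{ for }j<k\le t\}.$$

For each $j\le t$, draw $T$ fresh samples from $\mu_{b_j}$. Keep those in $D_j$, and give each weight $a_j/T$. This defines $\nu$. Define $\nu'$ in the same way, with $\mu[b_j]$ in place of $a_j$. The two measures agree within a factor $e^{\xi/2}$.

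Fix $u\in U_i\setminus U_{i+1}$, where $i\le t$. This vector is a combination of $b_i,\dots,b_t$ and an element of $U_{t+1}$. Hence every $\tau\in\operatorname{supp}\mu$ with $u(\tau)\neq0$ belongs to exactly one $D_j$, and that index satisfies $j\ge i$. It follows that $\mathbb E\,\nu'[u]=\mu[u]$.

For $j\ge i$ we have $b_j\in U_i$. By (3) and (4), the contribution of each sample to $\nu'[u]$ is therefore at most

$$\frac{\mu[b_j]}T\le\frac{4d}{\eta T}\,\mu[u].$$

The zero set of $u$ in $D$ is determined by the $\mathbb F$-span of at most $d$ values. So there are at most $(|D|+1)^d$ such sets. Choose $T$ so that

$$\frac{\eta T}{4d}\ge48\,\xi^{-2}\big(d\ln(|D|+1)+\ln(6/\delta)\big).$$

By (1) with $\theta=\xi/4$ and a union bound, $\nu'[u]$ is within a factor $e^{\xi/2}$ of $\mu[u]$ for all these $u$, except with probability $\delta/3$. For $u\in U_{t+1}$, both quantities are zero. Thus $\nu$ is a $\xi$-sketch. ∎

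### 5.4 One sample for all tests

Let $\mu_X$ be the counting measure on the derivations of $X$.

**Theorem 15.** Given a multilinear grammar, a non-terminal $X$, and $\epsilon\in(0,1)$, we can compute a weighted list $\nu_X$ of derivations in randomized time polynomial in $\sigma$ and $1/\epsilon$. With probability at least $3/4$, the inequalities

$$(1-\epsilon)\mu_X[\Lambda]\le\nu_X[\Lambda]\le(1+\epsilon)\mu_X[\Lambda]$$

hold simultaneously

- **(a)** for all subgroups $\Lambda\le\mathbb Z^{d(X)}$, if all rules are explicit;
- **(b)** for all $\mathbb F$-tests $\Lambda$, if determinantal rules are allowed and $\mathbb F$ is specified in the input.

*Proof.* Put $\xi=\epsilon/(4N)$ and $\delta=1/(8\sigma)$. Process the non-terminals in order, and do the following for each $X$.

1. For each explicit rule $X\to(Y_1,\dots,Y_r)$, list the measure $\nu_{Y_1}\otimes\dots\otimes\nu_{Y_r}$. For $r=0$, this is one derivation of weight $1$.
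2. For each determinantal rule, compute a $\xi$-sketch of this product by Lemma 14. Lemma 13 supplies the subroutines, with $\{u\}$ as an additional list.
3. Take the union of the resulting lists. Compress it by Lemma 12 to obtain $\nu_X$.

There are at most $2\sigma$ compressions. Conditional on the success of the earlier ones, each fails with probability at most $\delta$. So all succeed with probability at least $3/4$, and we assume that they do.

We claim that $\nu_X$ is a $2\xi\|X\|$-sketch of $\mu_X$. For each rule, $\sum_i\|Y_i\|\le\|X\|-1$. By induction and Lemma 11, the product measure is a $2\xi(\|X\|-1)$-sketch of the counting measure on the derivations that start with this rule. Lemma 11 is deterministic, so reusing a sketch in several places causes no difficulty. Different rules give disjoint sets of derivations, and steps 2 and 3 each add at most $\xi$ to the error. This proves the claim. Since $2\xi\|X\|\le\epsilon/2$, the stated inequalities follow.

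We now bound the running time. The sets being compressed consist of derivations of $X$, so $\log_2M$ and $\log_2|D|$ are at most $\sigma^2$. Hence a fixed polynomial bounds the sizes of all sketches, independently of depth.

It remains to bound the bit lengths of the weights. In step 2, a non-zero quantity being estimated is within a factor $e^{1/2}$ of an integer in $[1,2^{\sigma^2}]$. We may therefore run the estimator with half the permitted error and round its answer to $O(\log(1/\xi))$ binary places. The weights produced in step 2 then have fixed polynomial length. Step 3 multiplies a weight by a power of two that is at most $2^{\sigma^2}$. Every weight is thus a product of at most $2N$ numbers of fixed polynomial length. Finally, a clock stops any unsuccessful execution that exceeds the resulting time bound. ∎

## 6 An fpras for every commutative or finite semiring

### 6.1 Zero tests are subgroup tests

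The first lemma is elementary. It explains why subgroups suffice even when $S$ has no subtraction.

**Lemma 16.** Let $h:\mathbb N^d\to(S,+)$ be a monoid homomorphism, and let $\Lambda\le\mathbb Z^d$ be generated by $h^{-1}(0)$. Then, for $v\in\mathbb N^d$, we have $h(v)=0$ if and only if $v\in\Lambda$.

*Proof.* One direction is immediate. The set $h^{-1}(0)$ is closed under addition. So if $v\in\Lambda$, then $v+a=b$ for some $a,b\in h^{-1}(0)$. Applying $h$ gives $h(v)+0=0$. ∎

**Lemma 17.** Fix a commutative semiring $S$ and elements $c_1,\dots,c_g\in S$. There is a polynomial-time algorithm that decides whether $P(c_1,\dots,c_g)=0$. The input is a polynomial $P\in\mathbb N[t_1,\dots,t_g]$ with binary coefficients, together with a degree bound $n$ in unary.

*Proof.* Let $J$ be the set of polynomials over $\mathbb N$ that vanish at $(c_1,\dots,c_g)$. It is closed under addition and under multiplication by arbitrary polynomials over $\mathbb N$. Hence

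$$I=\{P-Q:P,Q\in J\}$$

is an ideal of $\mathbb Z[t_1,\dots,t_g]$. By the argument of Lemma 16, a polynomial over $\mathbb N$ belongs to $I$ exactly when it belongs to $J$.

For non-zero $P\in I$, let $P^*\in\mathbb Z[t_0,\dots,t_g]$ be its homogenization. By Hilbert's basis theorem, finitely many of these, say $G_1^*,\dots,G_k^*$, generate the same ideal as all of them. Comparing homogeneous components, we can write

$$P^*=\sum_iQ_iG_i^*,$$

where each non-zero $Q_i$ is homogeneous of degree $\deg P-\deg G_i$.

Now set $t_0=1$. The elements of $I$ of degree at most $n$ are exactly the integer combinations of those monomial multiples of the $G_i$ that have degree at most $n$. The $G_i$ are fixed, so this is a subgroup membership problem of polynomial size. ∎

The polynomials $G_i$ are finite data built into the algorithm. We do not claim that they can be computed from an arbitrary description of $S$. For $\mathbb Z$, $\mathbb Q$ and $\mathbb Z_k$, direct evaluation replaces Lemma 17.

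### 6.2 From transducers to grammars

Let $S$ be commutative or finite, and fix an $S$-transducer with labels $c_1,\dots,c_g$. We record the product of the labels of a run in a monoid $\mathcal M$, which has a multiplicative homomorphism $h$ to $S$.

- If $S$ is commutative, $\mathcal M$ is the monoid of monomials in $t_1,\dots,t_g$. The label $c_i$ is recorded as $t_i$, and $h(t_i)=c_i$. Let $\mathcal M_n$ consist of the monomials of degree at most $n$.
- Otherwise $S$ is finite. We take $\mathcal M=\mathcal M_n=(S,\cdot)$, with $h$ the identity.

In both cases, $\mathcal M_n$ has size polynomial in $n$ and contains the record of every run of at most $n$ steps.

**Lemma 18.** Let $n$ bound the running time of the transducer on input $x$. In polynomial time, we can construct a grammar with explicit rules and a non-terminal $X$ whose derivations correspond bijectively to the words $w\in\{0,1\}^{\le n}$. The value of $w$ lies in $\mathbb N^{\mathcal M_n}$, and its entry at $a$ counts the accepting runs with output $w$ and record $a$.

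*Proof.* Let $Q$ be the set of configurations, extended with a step counter. Form an acyclic multigraph on $Q\times\mathcal M_n$. A transition from $q$ to $q'$ with record $b$ gives an arc from $(q,a)$ to $(q',ab)$, whenever $ab\in\mathcal M_n$.

Let $e(w)$ be the row vector that counts, for each vertex, the paths to it from $(q_{\mathrm{init}},1)$ that print $w$. For a bit $j$, let the matrix $E_j$ count the paths consisting of one arc that prints $j$, followed by arcs that print nothing. Then $e(wj)=e(w)E_j$. The vector $e(\varepsilon)$ and both matrices are computable in polynomial time, by counting paths in an acyclic graph.

Give $X_0$ one rule, with constant value $e(\varepsilon)$. For $1\le i\le n$, give $X_i$ two rules $X_i\to(X_{i-1})$, with maps $E_0$ and $E_1$. Finally, for $0\le i\le n$, add a rule $X\to(X_i)$ that sums the entries over the accepting configurations, separately for each record. ∎

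**Theorem 19.** Let $S$ be a commutative semiring or a finite semiring. Every function in $\mathsf{Span}_S\mathsf L$, and hence every sentence of $\mathtt{R\Sigma}_S$, has an fpras.

*Proof.* Take the grammar of Lemma 18. Extend $h$ additively to $\mathbb N^{\mathcal M_n}$, so that $T_x(w)=h(\mathrm{val}(w))$. By Lemma 16, there is a subgroup $\Lambda$ such that

$$T_x(w)\neq0\iff\mathrm{val}(w)\notin\Lambda .$$

Thus $\mathit{span}_T(x)=\mu_X[\Lambda]$.

Compute $\nu_X$ by Theorem 15(a). Return the total weight of the sampled words with $h(\mathrm{val}(w))\ne0$. This total equals $\nu_X[\Lambda]$, so it has the required accuracy.

Each zero test takes polynomial time. For commutative $S$, this is Lemma 17. For finite $S$, we evaluate integer multiples by repeated doubling. The statement about sentences follows from Theorem 8. ∎

In the commutative case, the sampling procedure never consults $S$. A successful sample is therefore accurate for all commutative semirings and all interpretations of the labels at once.

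**Corollary 20.** Each of the following quantities has an fpras, with $n$ given in unary.

- **(a)** The number of words of length $n$ whose weight in a given integer-weighted automaton is non-zero modulo $k$. The weights and $k\ge0$ are given in binary, and $k=0$ means non-zero in $\mathbb Z$. This includes the number of monomials of a layered non-commutative algebraic branching program over $\mathbb Z$ or $\mathbb Z_k$.
- **(b)** The number of $n$-node trees with non-zero weight in a given weighted tree automaton. The symbols have rank at most two, and the weights come from a fixed finite subset of a commutative or finite semiring.
- **(c)** The number of points of $\mathbb F_q^n$ at which a polynomial, given as a list of monomials, is non-zero. Here $q$ is part of the input, in unary.

*Proof.* For (a), use one non-terminal for each length and one unary rule for each letter, followed by the final linear form. Take $\Lambda=k\mathbb Z$.

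For (b), use one non-terminal for each tree size. Give it a rule for each root symbol and each way of dividing the remaining nodes among the children. The value of a tree counts its runs by root state and by record in $\mathcal M_n$, with labels multiplied in postorder. This value is multilinear in the values of the children. Conclude as in Theorem 19.

For (c), write $q=p^k$ and represent $\mathbb F_q$ as $\mathbb F_p^k$. Assign the variables one at a time, keeping the partial product of each monomial. Each assignment acts by a matrix over $\mathbb F_p$, which we lift to an integer matrix. Add the monomials at the end, and take $\Lambda=p\mathbb Z^k$. ∎

### 6.3 The hypothesis on the semiring

**Proposition 21.** There is a finitely generated ring $S$ such that $\#\mathrm{SAT}\in\mathsf{Span}_S\mathsf L$. Hence Theorem 19 does not hold for all semirings, unless $\mathsf{NP}=\mathsf{RP}$.

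*Proof.* Let $\Gamma=\{0,1,\mathtt a,\mathtt b\}$. Call a word *bad* if it has a factor $\mathtt a\,\varphi\,\mathtt b\,z\,\mathtt a$, where $\varphi$ is the binary code of a CNF formula and $z$ is an assignment that falsifies it. The bad words span an ideal of $\mathbb Z\langle\Gamma\rangle$. Let $S$ be the quotient by this ideal.

On input $\varphi$, a transducer guesses and prints an assignment $z$, while its labels spell $\mathtt a\varphi\mathtt bz\mathtt a$. It need not store $z$. The coefficient of $z$ is non-zero exactly when $z$ satisfies $\varphi$. ∎

Bad words are recognizable in polynomial time, so the obstacle here is not the zero test.

## 7 An approximable logic with determinants

Let $\mathbb F$ be $\mathbb Q$ or $\mathbb F_p$, and let $\#$ be a new letter.

**Definition 22.** The logic $\mathtt{DetR\Sigma}_{\mathbb F}$ consists of the sentences of $\mathtt{R\Sigma}_{\mathbb F}$ and the sentences $\det_{\vec x,\vec y}\gamma$. Here $\gamma(\vec x,\vec y)$ is a formula of $\mathtt{R\Sigma}_{\mathbb F}$, and $|\vec x|=|\vec y|$.

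Number the tuples of this length from $1$ to $m$, and let $P_{ij}$ be $\mathrm{Expl}[\gamma]$ at the $i$-th and $j$-th tuples. We define

$$\mathrm{Expl}\big[\det\nolimits_{\vec x,\vec y}\gamma\big]=\sum_{\pi}\operatorname{sgn}(\pi)\,P_{1\pi(1)}\#P_{2\pi(2)}\#\cdots P_{m\pi(m)}\#,$$

where $\pi$ ranges over the permutations of $\{1,\dots,m\}$. The concrete semantics again counts the non-zero coefficients.

**Theorem 23.** Every sentence of $\mathtt{DetR\Sigma}_{\mathbb F}$ has an fpras.

*Proof.* By Theorem 19, it suffices to consider a determinant sentence. The separators determine the factorization of each string. The coefficient of $w_1\#\cdots w_m\#$ is therefore

$$\det\big(P_{ij}(w_i)\big)_{i,j}.$$

Fix a row $i$. Apply Proposition 7 and Lemma 18 to each of its $m$ entries, with a common time bound $n$. The resulting grammars have the same shape, so we can take the direct sums of their maps.

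Next, substitute the constants for $t_1,\dots,t_g$ by means of a unary rule. Over $\mathbb F_p$, use integer representatives. Over $\mathbb Q$, also multiply by the $n$-th power of a common denominator. Append a zero coordinate.

We obtain a non-terminal $R_i$ whose derivations are the binary words of length at most $n$. Over $\mathbb F$, the value of $\mathrm{enc}(w)$ is a fixed non-zero multiple of $(P_{i1}(w),\dots,P_{im}(w),0)$. Words that are not encodings have value zero.

Add the determinantal rule $X\to(R_1,\dots,R_m)$, and let $u$ be the last unit vector. The value of the sentence is $\mu_X[u]$, which Theorem 15(b) approximates. ∎

**Example 24.**

**(a)** The sentence $\det_{x,y}\big(E(x,y)\cdot y\big)$ has one string for each permutation supported on $E$. Its value is the permanent of the 0/1 matrix $E$.

**(b)** Given NFAs $N_1,\dots,N_m$, consider the $m\times m$ binary matrices that are non-singular over $\mathbb Q$ and whose $i$-th row is accepted by $N_i$. Counting them has an fpras.

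Indeed, let $P_{ij}(w)$ be the number of accepting runs of $N_i$ on $w$ if $|w|=m$ and the $j$-th bit of $w$ is $1$, and let it be $0$ otherwise. These are the coefficients of a transducer, so the proof of Theorem 23 applies. The coefficient of a matrix is its determinant times the product of the run counts of its rows.

This problem contains both the permanent and #NFA. For the permanent, restrict each row to a set of unit vectors. For #NFA, let the first row be a $1$ followed by an accepted word, and fix row $i$ to the $i$-th unit vector for every $i>1$.

## 8 Conclusions and open questions

The approximability of $\mathsf{SpanL}$ does not depend on the absence of cancellation. It holds over every commutative semiring and every finite semiring, and it extends to trees. Over $\mathbb Q$ and $\mathbb F_p$, it is also preserved by composition with determinants.

The proof of Theorem 15(b) is not specific to determinants. It applies to any efficiently computable family of multilinear gates whose values keep polynomial bit length and whose non-zeros can be approximately counted on weighted lists, as in Lemma 13. An fpras for one such gate therefore yields an fpras for its compositions.

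The main case that we leave open is unrestricted concatenation of recursive calls with cancellation. This is the problem of counting the words of a given length in the support of a weighted context-free grammar. Corollary 20(b) applies when the output determines the shape of the parse tree, and [MdC26] covers the Boolean case. Neither handles cancellation between parses of different shapes.

Two further questions remain. Our algorithms are randomized, and we do not know whether they can be made deterministic. Also, our logic expresses the permanent, but we do not claim that the permanent is complete for it. The question in [AC23] about a class for which the permanent is parsimoniously complete is not answered here.

## References

- [AC23] A. Achilleos and A. Chalki. Counting computations with formulae: logical characterisations of counting complexity classes. arXiv:2304.10334, 2023.
- [ACJR21a] M. Arenas, L. A. Croquevielle, R. Jayaram and C. Riveros. #NFA admits an FPRAS: efficient enumeration, counting, and uniform generation for logspace classes. *J. ACM*, 2021.
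- [ACJR21b] M. Arenas, L. A. Croquevielle, R. Jayaram and C. Riveros. When is approximate counting for conjunctive queries tractable? *STOC*, 2021.
- [AJ93] C. Àlvarez and B. Jenner. A very hard log-space counting class. *Theor. Comput. Sci.*, 1993.
- [AMR20] M. Arenas, M. Muñoz and C. Riveros. Descriptive complexity for counting complexity classes. *Log. Methods Comput. Sci.*, 2020.
- [BCFM26] A. Bhattacharyya, G. Cormode, Y. Fu and K. S. Meel. Total variation distance estimation through domain reduction. arXiv:2609.18707, 2026.
- [BG25] J. Brakensiek and V. Guruswami. Redundancy is all you need. *STOC*, 2025.
- [CL26] X. Chen and K. Liu. An FPRAS for counting common bases of two matroids. arXiv:2610.06724, 2026.
- [DG07] M. Droste and P. Gastin. Weighted automata and weighted logics. *Theor. Comput. Sci.*, 2007.
- [FHHP11] W. S. Fung, R. Hariharan, N. J. A. Harvey and D. Panigrahi. A general framework for graph sparsification. *STOC*, 2011.
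- [GK91] D. Grigoriev and M. Karpinski. An approximation algorithm for the number of zeros of arbitrary polynomials over GF[q]. *FOCS*, 1991.
- [Imm99] N. Immerman. *Descriptive Complexity*. Springer, 1999.
- [JSV04] M. Jerrum, A. Sinclair and E. Vigoda. A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. *J. ACM*, 2004.
- [JVV86] M. Jerrum, L. Valiant and V. Vazirani. Random generation of combinatorial structures from a uniform distribution. *Theor. Comput. Sci.*, 1986.
- [KB79] R. Kannan and A. Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. *SIAM J. Comput.*, 1979.
- [Kir11] D. Kirsten. The support of a recognizable series over a zero-sum free, commutative semiring is recognizable. *Acta Cybernetica*, 2011.
- [KL93] M. Karpinski and M. Luby. Approximating the number of zeroes of a GF[2] polynomial. *J. Algorithms*, 1993.
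- [KLM89] R. Karp, M. Luby and N. Madras. Monte-Carlo approximation algorithms for enumeration problems. *J. Algorithms*, 1989.
- [KN97] E. Kushilevitz and N. Nisan. *Communication Complexity*. Cambridge University Press, 1997.
- [KPS24] S. Khanna, A. Putterman and M. Sudan. Code sparsification and its applications. *SODA*, 2024.
- [KPS25] S. Khanna, A. Putterman and M. Sudan. Efficient algorithms and new characterizations for CSP sparsification. *STOC*, 2025.
- [MdC26] K. S. Meel and A. de Colnet. #CFG and #DNNF admit FPRAS. *SODA*, 2026. arXiv:2406.18224.
- [OAI26] OpenAI. Approximate counting of common bases of two matroids. Preprint, 23 September 2026, github.com/openai/math.
- [Qua24] K. Quanrud. Quotient sparsification for submodular functions. *SODA*, 2024.
- [Val79] L. Valiant. The complexity of computing the permanent. *Theor. Comput. Sci.*, 1979.
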